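\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\step}[1]{\smallskip\noindent{\it #1.}}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}
\begin{center}
{\Large\bf Irreducibility of Severi varieties\\[1ex]
of non-primitive curves on K3 surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{Introduction}

Let $S$ be a complex K3 surface with $\Pic(S)=\Z L$, where $L$ is ample and $L^2=2p-2$. The curves of $|mL|$ have arithmetic genus $p_a=m^2(p-1)+1$. The irreducible ones having exactly $\delta$ nodes and no other singularity form the Severi variety $V_{mL,\delta}$, which is smooth of dimension $g=p_a-\delta$ ([LS], Proposition 1.4) and, for general $S$, nonempty [Ch]. The Severi problem asks whether it is irreducible.

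The corresponding problem was solved by Harris [H] for the plane, and by Zahariuc [Z] for primitive classes on general abelian surfaces. On K3 surfaces most of the progress concerns $m=1$. Improving on Kemeny [Kem], Ciliberto and Dedieu [CD] obtained irreducibility for $4\delta-3\le p$ and $p\ge11$, and Bruno and Lelli-Chiesa [BL] obtained it for $g\ge4$ on a general surface. For large $m$ the best bound we know of is Keilen's [Kei], which allows about $p_a/10$ nodes. Dedieu ([De], Conjecture 2) conjectured that for every $\varepsilon>0$ and $m\gg0$ the universal Severi variety over the moduli space of $(S,L)$ is irreducible for all $g\ge\varepsilon p_a$.

We prove that {\it on every K3 surface of Picard rank one, $V_{mL,\delta}$ is nonempty and irreducible as soon as $g\ge 5m^2+20\,m^{3/2}L^2$, and in particular for}
$$
0\le\delta\le\Bigl(1-\frac5{p-1}-\frac{40}{\sqrt m}\Bigr)p_a .
$$
Thus the proportion of values of $\delta$ for which the Severi problem is solved tends to $1$ when $p$ and $m$ tend to infinity in any manner. Dedieu's conjecture follows for all $\varepsilon>5/(p-1)$, in the stronger form concerning a single surface. We do not obtain it for smaller $\varepsilon$.

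The idea is to show that each component contains reducible nodal curves in its closure, and then to use induction on $m$. As in [H] and [CH], we force the curves to break by making them contain a given curve. On a K3 surface the limit may also contain rational curves, with large multiplicities and unknown singularities, and no dimension count excludes them. We control them by a purity theorem, which shows that they are attached to the given curve at no more than $2m$ points. Its proof uses differentials with real normalization, as in the proof by Grushevsky and Krichever [GK] of Diaz's bound for complete families of curves. We also borrow Diaz's device of making branch points collide [Di].

Section 1 fixes the language and contains the dimension counts. Section 2 describes certain boundary divisors of Severi varieties, and section 3 proves the purity theorem. In section 4 these results are combined to produce reduced reducible curves in the boundary. The induction is carried out in section 5.

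\sect{\S1. Generalities on families of curves}

Throughout, $\lambda=L^2\ge4$, so that $L$ is very ample, and $\omega$ is a nonzero holomorphic 2-form on $S$. A curve of $|aL|$ is said to have {\it degree} $a$. We fix $m$ and consider only curves of degree at most $m$. Their points have multiplicity at most $m\lambda$. For an integral curve $D$ we write $g(D)$ for the geometric genus.

A {\it family} is a normal irreducible projective variety $Y$ with a morphism $w\mapsto D_w$ to some $|aL|$. We tacitly normalize subvarieties and pass to finite covers. So we may assume that the components, singular points and branches of the general member are individually defined. Each component then has a limit at every point of $Y$. If $D_i$ are the distinct components of the general member, the {\it defect} of $Y$ is
$$
\sigma(Y)=\sum g(D_i)-\dim Y .
$$
If an integral curve $K$ specializes to $\sum k_iD_i$, stable reduction and Hurwitz' formula give
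$$
g(K)\ge\sum g(D_i),\quad\hbox{and}\quad g(K)\ge\sum g(D_i)+g(D_1)-1\ \hbox{ if }k_1\ge2. \eqno(1)
$$

Let $f_s:C_s\to S$ be the normalizations of a family of integral curves. To a tangent vector $\partial/\partial s$ corresponds the holomorphic 1-form
$$
\alpha=\omega(\partial f/\partial s,\,df). \eqno(2)
$$
At a general point of a subvariety of $|aL|$ this embeds the tangent space in $H^0(\omega_C)$ (see [AC], [DS]). Hence the integral curves of degree $a$ and genus $g$ form a locus of pure dimension $g$, and $\sigma(Y)\ge0$ if $Y\to|aL|$ is finite. A {\it Severi component} of genus $g$ is the normalization of the closure of an irreducible component of this locus.

An integral curve is {\it large} if its genus is at least $10m\lambda$. By (1), an integral curve whose limit contains a large curve is large. Castelnuovo's inequality gives $g\le(k-1)(m\lambda-1)$ for a curve with $k$-gonal normalization. So on the normalization of a large curve every effective divisor of degree at most $10$ imposes independent conditions on the canonical system.

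\stat{Lemma 1.1}{Let $Y$ be finite over $|aL|$. Consider some branches of the general member through one point $q$, all lying on large components, of total multiplicity $n\ge2$.

{\rm(a)} If $k_i\ge1$ is the number of these branches on the $i$-th component involved, then $\sigma(Y)+\sum(k_i-1)\ge n-2$.

{\rm(b)} Unless the branches form a node, $\sigma(Y)\ge1$. If they do not form a node and $\sigma(Y)=1$, they form a single branch of multiplicity $2$, an ordinary tacnode or an ordinary triple point. Moreover $q$ is then a general point of $S$, the tangent of a tacnode is general, and the components not involved move independently in their Severi components.

{\rm(c)} If $\sigma(Y)=0$, or if $\sigma(Y)=1$ and there is a point as in {\rm(b)}, all other singularities of the union of the large components are nodes. This union meets any curve fixed in advance transversally, at smooth points of both.}

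\pf If a branch of multiplicity $e$ passes through a fixed point, the forms (2) vanish at its centre to order $2e-1$. If a smooth branch has a fixed $l$-jet, they vanish to order $l+1$. They also vanish wherever a branch is singular or tangent to a fixed curve.

Fixing $q$ lowers the dimension of $Y$ by at most $2$. Let $n_i$ be the total multiplicity of our branches on the $i$-th component. There the forms (2) now vanish on a divisor of degree $2n_i-k_i$. By Clifford's theorem this imposes at least $\lceil n_i-k_i/2\rceil\ge n_i-k_i+1$ conditions, which gives (a).

The numbers $2e-1$ add up to $2$ for two smooth branches, to $3$ for a double branch or three smooth branches, and to at least $4$ otherwise. For two smooth branches with a common $l$-jet, $l=1,2$, fixing that jet uses $l+2$ parameters and gives $2l+2$ conditions. For three smooth branches of which two are tangent, three parameters give five conditions. This proves (b), the last assertions being forced by equality in the count. Each failure of (c) would raise the defect by one more. \eop

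Suppose now that the general member of $Y$ is integral. Over a dense open set $Y^\circ$ the normalizations $f_w:C_w\to S$ form a smooth family. A {\it stable limit} at $y\in Y$ is a stable map $f:C\to S$ which is a limit of maps $f_w$ with $w\to y$. It need not be unique. A {\it piece} is a connected component of a fibre of $f$. It is {\it trivial} if it is a smooth point of $C$. The non-contracted components of $C$ meet a piece at points lying over certain branches of $(D_y)_{\rm red}$, the {\it branches of the piece}.

Consider the equivalence relation on branches generated by belonging to a common piece. Equivalent branches are said to be {\it linked}, and a class containing at least two branches is a {\it joint}. We call $y$ {\it broken} if it has a joint. Since $C$ is connected, $D_y$ has irreducible support if $y$ is not broken.

\stat{Lemma 1.2}{{\rm(a)} Linking does not depend on the stable limit at $y$.

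{\rm(b)} Let $Y'\to Y$ be a family, with general components $D_i$, and let $y\in Y'$. Linking at $y$ is generated by linking in the separate families $D_i$ together with the limits of the joints at a general point of $Y'$.}

\pf Take a small ball around $q\in D_y$ and divide the branches at $q$ into two sets. Consider the following property of a stable map with image close to $D_y$: no connected component of the part over the ball has boundary near both sets. Small deformations preserve both this property and its failure. Since $Y$ is normal, $Y^\circ$ is connected near $y$, and (a) follows. For (b), test the property at a general point of $Y'$ near $y$. There it says that it holds for the normalization of each $D_i$, and that the branches of each joint lie on the same side. \eop

Finally we recall the local structure at nodes (cf.\ [LS], \S1, and [DS]). Let $D$ be reduced, and let $\Sigma$ be a set of nodes of $D$ such that the partial normalization $C_\Sigma$ at $\Sigma$ is connected. The nearby curves having a node near each point of $\Sigma$ form a smooth germ $W(D,\Sigma)$, with tangent space $H^0(\omega_{C_\Sigma})$. If $D$ is nodal, the general member of this germ is integral exactly when $C_\Sigma$ has no separating node.

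\sect{\S2. Boundary divisors}

Let $U$ be a Severi component of genus $g$. A nontrivial piece at $y\in U$ is {\it tame} if its branches lie on large components which have multiplicity one in $D_y$. For $w$ near $y$, a small neighbourhood of a tame piece deforms to a connected bordered curve $\Gamma_w$ inside a stable limit at $w$. It has one boundary circle for each branch.

\stat{Proposition 2.1}{For a tame piece, the points $w$ such that $\Gamma_w$ is singular form a divisor through $y$.}

\pf Take a component of this locus, of codimension $r$. We may replace $y$ by a general point of it, and the piece by a nontrivial piece of $\Gamma_y$. Let this piece have $k$ branches, of total multiplicity $n$, and let $h$ be the arithmetic genus of $\Gamma_w$. Then $k\ge2$ or $h\ge1$. The stable limit gives $g\ge\sum g(D_i)+h+\sum(k_i-1)$, so $r\ge n+h-2$ by Lemma 1.1(a).

A general local coordinate $u$ on $S$ makes $\Gamma_w$ a cover of a disc, of degree $n$, with $n+2h+k-2\ge n$ branch values. They are the roots of a monic polynomial with coefficients holomorphic on $U$. Some $n$ of them coincide along a subvariety through $y$ of codimension at most $n-1$, and there $\Gamma_w$ cannot be smooth. Hence $r\le n-1$, and $h\le1$.

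Along each boundary circle a root $t$ of $u$ is a coordinate. Close up $\Gamma_w$ by gluing in discs with coordinate $1/t$. We claim that there is a holomorphic function without zeros, defined where $\Gamma_w$ is smooth, which tends to $0$ at $y$. Since $U$ is normal this forces $r=1$.

If $h=0$, take a suitable cross-ratio of two points in one disc and two in another. If $h=1$, take the discriminant of the period lattice of the holomorphic form equal to $d(1/t)$ at the centre of the first disc. In the limit this disc lies on a smooth rational component, so the area of the lattice tends to infinity. The discriminant times the sixth power of the area is bounded, so the discriminant tends to $0$. \eop

A {\it simple node} is a joint consisting of two smooth transversal branches, on components of positive genus and of multiplicity one. Near it the family is $uv=t(w)$, with $t\not\equiv0$, so the node persists along the divisor $t=0$. The integral $\tau(w)$ of $\omega$ over a small disc bounded by the vanishing cycle equals $t(w)$ times a unit. Suppose that such vanishing cycles bound a subsurface of $C_w$. Adding the discs we get a cycle homologous to an algebraic curve, on which $\omega$ integrates to zero. Therefore:

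\medskip\noindent
(3)\quad {\it A simple node does not separate the stable limit. If two simple nodes together separate it, they persist along the same divisor.}

\medskip
A {\it contact} is a tame piece of genus $0$ whose branches lie on distinct components and form an ordinary tacnode or an ordinary triple point.

\stat{Lemma 2.2}{Let $\Delta\subset U$ be a prime divisor, and let $C$ be the stable limit at its general point.

{\rm(a)} If $C$ has a simple node, then $\sigma(\Delta)=0$. The dual graph of $C$ has exactly one loop, and the loop passes through this node.

{\rm(b)} If $C$ has a tame piece which is not a simple node, the piece is a contact, $\sigma(\Delta)=1$, and the dual graph is a tree.}

\pf We have $1=\sigma(\Delta)+(g-\sum g(D_i))$. The last term is at least the number of loops plus the genera of the contracted components. Now apply (3) in case (a), and Lemma 1.1(b) in case (b). \eop

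\stat{Proposition 2.3}{In case {\rm(b)} every non-contracted component of $C$ passes through the contact. In case {\rm(a)}, if all nodes of the loop are simple, every component of $C$ lies on the loop.}

\pf Let $O\subset C$ be the connected subcurve formed by the contact and the components through it, respectively by the loop. Let $g_O$ be its arithmetic genus, and suppose $O\ne C$. The rest of $C$ consists of trees, each meeting $O$ in one point. The distinct components $Z_j$ of their images move independently in their Severi components, and $\sum g(Z_j)=g-g_O$. Each tree is attached at a point where a smooth branch of $O$ crosses $\bigcup Z_j$ transversally, at a smooth point of the latter. This follows from Lemma 1.1(c) in case (b), and in case (a) from the fact that the canonical system in positive genus has no base points. We shall find $g_O$ independent tangent vectors to $\Delta$ along which all $Z_j$ are stationary. This gives the contradiction $\dim\Delta\ge g$.

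Near a general point of $\Delta$ choose coordinates $(s,w)$ on $U$, with $\Delta=\{s=0\}$ and the $w_i$ taken among the affine coordinates of the linear system. After replacing $s$ by a root we have a family of stable maps $C_{s,w}\to S$. Choose $g(Z_j)$ general small discs transversal to $Z_j$. The intersections with them are local coordinates on the Severi component of $Z_j$. Let $Z_j(s,w)$ be the member which meets each disc in the barycentre of its intersections with $C_{s,w}$. The local equations of these reference curves vanish, along the non-contracted components of the trees, to positive finite orders in $s$. Let $e$ be the least such order.

At each attaching point let $u$ be a local equation of the reference curve. It is a coordinate on the branch of $O$. Cut $C_{s,w}$ along the circle $|u|=\epsilon$ on that branch, and replace the side containing the tree by the disc $|u|\le\epsilon$. The resulting curves form a deformation of $O$. So a given $\alpha_0\in H^0(\omega_O)$ extends to a family of holomorphic forms on them. On each disc write this form as $dh(u)$, with $h(0)=0$.

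Define a closed form $\phi$ on $C_{s,w}$ as follows. Outside the circles it is the extended form. On the side of each tree it is $d(\chi\,h(u))$, where $\chi$ is $1$ near the attaching piece and drops to $0$ across fixed annuli in the non-contracted components of the tree. On these annuli $u=O(s^e)$. Hence $\|\phi^{0,1}\|_{L^2}=O(s^e)$. For general $(s,w)$, the Hodge decomposition of $\phi$ gives a holomorphic form $\alpha$ on $C_{s,w}$ with
$$
\|\alpha-\phi\|_{L^2}\le\sqrt2\,\|\phi^{0,1}\|_{L^2}=O(s^e).
$$

By (2), $\alpha$ corresponds to a tangent vector $v$ to $U$. Along $v$ the intersections of $C_{s,w}$ with general fixed curves move with bounded speed, so the $v(w_i)$ are bounded. At general points of the trees $\phi=0$, and the speed is $O(s^e)$. Thus the reference curves move with speed $O(s^e)$. Take a further general transversal disc at a component where the order $e$ is attained. Consider the power sums of the displacements of the sheets of $C_{s,w}$ from the reference curve along this disc. One of them, say the $k$-th, is $s^{ke}$ times a unit, and its derivative along $v$ is $O(s^{ke})$. It follows that $v(s)=O(s)$.

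As $s\to0$, the vector $v$ therefore tends to a tangent vector to $\Delta$ which induces $\alpha_0$ on $O$ and fixes the $Z_j$. These are the required vectors. \eop

We shall use three kinds of divisors $\Delta\subset U$.

\begin{itemize}
\item $\Delta$ is {\it nodal} if there is a simple node with both branches on one component. By Proposition 2.3 its general member is integral. So $\Delta$ covers a Severi component $U'$ of genus $g-1$, which we call a {\it child} of $U$. Every family in $\Delta$ maps to $U'$, and branches linked for $U'$ are linked for $U$.
\item $\Delta$ is a {\it loop divisor} if there is a simple node joining two distinct large components. Then $\Delta$ is finite and surjective over the product of the Severi components of its components.
\item $\Delta$ is {\it pure} if its general member is reduced and reducible with all components large, and these are either joined by one contact or joined in a cycle by simple nodes.
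\end{itemize}

By Proposition 2.3, a divisor with a contact is pure, and so is a loop divisor whose loop consists of simple nodes on large components. By (1), large components of the general member of a divisor always have multiplicity one.

In the next statement the components may have any multiplicities.

\stat{Proposition 2.4}{Let $y\in U$ have a joint $P$ all of whose branches lie on large components, and let $K$ be one of these components. Then $y$ lies on a nodal divisor, or on a pure divisor, or on a loop divisor having a simple node between large components $K_1,K_2$ such that the limit of $K_1$ at $y$ contains $K$.}

\pf Let $E\subset U$ be the closure of the set of points at which a large component is multiple, or some stable limit has a tame piece. Let $n\le m\lambda$ be the total multiplicity of $D_y$ along the branches of $P$. We first show that $E$ has codimension at most $n$ at $y$.

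Otherwise there is an irreducible germ $B\ni y$ of dimension $n+1$ with $B\cap E=\{y\}$. For $w\in B\setminus\{y\}$, the part $\Gamma_w$ of a stable limit which lies over a small bidisc and belongs to the branches of $P$ is smooth. A general coordinate $u$, vanishing at the centre, makes it a cover of degree $n$ of a disc. Take $j$ maximal such that $0$ is a branch value of multiplicity at least $j$ along an irreducible subgerm $B'\subset B$ of codimension at most $j$. Then $j\le n-1$, so $\dim B'\ge2$, and by maximality the multiplicity is exactly $j$ on $B'\setminus\{y\}$.

Let $\rho(w)$ be the minimum of a small constant and the moduli of the nonzero branch values. Then $-\log\rho$ is plurisubharmonic on $B'\setminus\{y\}$. By the maximum principle on hyperplane sections missing $y$, it is bounded above. But every stable limit at $y$ has a piece joining two branches of $P$. So, as $w\to y$, the part of $\Gamma_w$ over an arbitrarily small disc has a component which is not a disc, and therefore has two distinct branch values. Hence $\rho(w)\to0$, a contradiction.

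By (1), a multiple large component occurs only in codimension at least $10m\lambda-1$. So some component $\Delta$ of $E$ through $y$ has a tame piece at its general point, and by Proposition 2.1 it is a divisor. We are done unless $\Delta$ is a loop divisor. In that case we apply Lemma 1.2(b) to a branch of $K$ in $P$, and argue by induction on the degree of $U$.

One possibility is that a joint of the general member of $\Delta$ tends to $P$, with one of its branches tending to the branch of $K$. All its branches lie on large components and $\sigma(\Delta)=0$. So it is a simple node, as required.

The other is that the branch of $K$ already belongs to a joint for the Severi component $U_3$ of a single component $K_3$. By induction we get a divisor $\Delta_3\subset U_3$ through the image of $y$. It has a simple node or a contact, with a branch on a component whose limit contains $K$. A finite surjection onto a normal variety is open. So there is a subvariety of $\Delta$ through $y$ along which $K_3$ is general in $\Delta_3$ and the other components are general. The simple node or contact is a tame piece at its general point. Proposition 2.1 applied to this piece gives the required divisor. \eop

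There are only finitely many divisors of these kinds. So when Proposition 2.4 is applied at a general point of a family, the divisor contains the whole family.

\sect{\S3. A purity theorem}

The following result holds for an arbitrary family, however singular the base and however special its members.

\stat{Theorem 3.1}{Let $K_w$, $w\in Y$, be a family whose general member is integral of genus $\gamma$. Let $Y'$ be an irreducible component of the closure of the set of broken points, and let $y\in Y'$ be general. Write $K_y=\sum k_iD_i$ and $\nu=\sum k_i$. Let $\beta\ge1$ be the sum, over the joints at $y$, of the number of branches minus one. Then
$$
\codim Y'\le\gamma-\sum g(D_i)+\nu-\beta .
$$}

\pf The broken points form a constructible set. So $y$ is broken, and all broken points near $y$ lie in $Y'$.

\step{Step 1: some cohomology classes} On the normalization of each $D_i$ choose $g(D_i)$ homologically independent loops. Choose also a small circle around the centre of every branch $b$ at a singular point of $\bigcup D_i$. Take all these loops disjoint. Each defines a closed real 1-form $\xi$ on a regular neighbourhood of $\bigcup D_i$ in $S$, dual to the loop and supported near a tube over it. These forms have disjoint supports, so they span an isotropic subspace of $H^1(C_w,\mathbb R)$ for $w\in Y^\circ$ near $y$. We claim that its dimension $\rho$ satisfies
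$$
\rho\ge\sum g(D_i)+\beta-\nu+1. \eqno(4)
$$
We may compute on a stable limit $C$, since $H^1(C)$ injects into $H^1(C_w)$. The forms of the first kind are independent already on the normalization of $C$, where those of the second kind, $\xi_b$, are exact. If $\sum c_b\xi_b$ is exact on $C$, a primitive has a constant value $c_\Gamma$ on each non-contracted component $\Gamma$ away from the small discs. Its value at a point of $\Gamma$ over the centre of $b$ is $c_\Gamma+c_b$. There are at most $\nu$ such components, and if all $c_\Gamma$ agree then $c_b=c_{b'}$ for linked branches. This gives (4).

\step{Step 2: an energy function} Let $\xi_0=\xi_b$ for a branch $b$ belonging to a joint. Among our forms choose $\xi_1,\dots,\xi_\rho$ giving a basis of the isotropic subspace. We distinguish two cases.

(i) If $\xi_0$ is not exact on $C_w$, take $\xi_1=\xi_0$. Put $\mu=0$ and $(a_1,\dots,a_\rho)=(1,0,\dots,0)$.

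(ii) If $\xi_0=d\psi$ on $C_w$, choose at a general point of each $D_i$ a local holomorphic function $u_i$ on $S$ which is a coordinate on $D_i$. Let $\Omega$ be the sum of the pullbacks by the $u_i$ of a rotationally symmetric 2-form of integral $1$ and small support. Normalize $\psi$ by $\int_{C_w}\psi\Omega=0$. Put $\mu=\psi\Omega$ and $a_j=0$ for all $j$. On the support of $\Omega$ the function $\psi$ is locally constant, also with respect to $w$.

For $w\in Y^\circ$ near $y$ define
$$
R(w)=\min\Bigl\{\|\theta\|^2_{L^2}\ :\ d\theta=\mu,\quad\int_{C_w}\theta\wedge\xi_j=a_j\ \ (1\le j\le\rho)\Bigr\},
$$
where $\theta$ runs through the smooth real 1-forms on $C_w$.

\step{Step 3: $R(w)\to\infty$ as $w\to y$} We may assume that $C_w$ converges to a stable limit $C$. A function can pass from one constant to another across a neck of $C_w$ with energy tending to $0$. In case (i), $\xi_0$ is therefore cohomologous to a form whose norm tends to $0$, while $\int\theta\wedge\xi_0=1$.

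In case (ii), some piece contains $b$ and another branch. So the constants $c_\Gamma$ attached to $\psi$ are not all equal, and $\int_\Gamma\mu\ne0$ for some component $\Gamma$. Let $\chi$ be $1$ on the part of $C_w$ corresponding to $\Gamma$ and $0$ on the other parts, with $\|d\chi\|\to0$. Then $\int\theta\wedge d\chi=\int\chi\mu$ has a nonzero limit. In both cases $\|\theta\|\to\infty$.

\step{Step 4: $R$ is bounded near each $w_0\notin Y'$ close to $y$} The point $w_0$ is not broken, so $K_{w_0}$ is a multiple of an integral curve $G$. In a regular neighbourhood of $G$, replace the ball around each singular point by one copy for each branch. This gives a manifold $M$, mapping to $S$ by a local isomorphism and homotopy equivalent to the normalization of $G$. Since there are no joints, $f_w$ lifts to $M$ for $w$ near $w_0$. The lift has positive degree, so it is injective on real cohomology.

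The $\xi_j$ are independent in $H^1(M,\mathbb R)$. In case (ii), $\xi_0$ is exact on $M$, so $\mu$ comes from a closed 2-form on $M$, which is exact because its integral is zero. Hence there is a fixed 1-form on $M$ whose pullback satisfies all the conditions on $\theta$. The curves have bounded area, so these pullbacks have bounded norm.

\step{Step 5: pluriharmonicity} Choose a holomorphic function $\Phi\not\equiv0$ near $y$, with $|\Phi|<1$, which vanishes on $Y\setminus Y^\circ$ and wherever some $u_i$ has a multiple zero on $C_w$. We claim that through every $w_1$ with $\Phi(w_1)\ne0$ there is an analytic set, defined by $\gamma-\rho$ equations, on which $R$ is pluriharmonic.

Near $w_1$ complete the cycles dual to the $\xi_j$ to a system of $\gamma$ real $A$-cycles, avoiding the zeros of the $u_i$. Prescribe the $\gamma-\rho$ additional periods by a real vector $x$. The minimizing form for this more constrained problem is
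$$
\theta=\frac1{2\pi}\,{\rm Im}\,\eta_x+\theta_0 .
$$
Here $\eta_x$ is the meromorphic form with the prescribed, purely imaginary, $A$-periods and with simple poles of residue $\psi$ at the zeros of the $u_i$. The form $\theta_0$ is $\psi$ times a fixed rotationally symmetric multiple of $d\arg u_i$ with small support, which cancels the poles and produces $\mu$. The periods are those of $\theta-\theta_0$. In case (i) there are no poles and $\theta_0=0$. The form $\theta$ is minimizing because $*\theta$ is closed with vanishing $A$-periods.

By Riemann's bilinear relations, $R_x(w)=\|\theta\|^2$ is a constant plus a combination of the real parts of the $B$-periods of $\eta_x$ and of its integrals between the poles, regularized in the coordinates $u_i$. The coefficients are given by the $A$-periods and the residues, and do not depend on $w$. The term $\theta_0$ only affects the constant, by rotational symmetry. Since $\eta_x$ is holomorphic in $w$, $R_x(w)$ is a quadratic polynomial in $x$ with pluriharmonic coefficients and positive definite leading part. Also $R=\min_xR_x$.

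Let $x_1$ be the minimizer at $w_1$. The $\gamma-\rho$ partial derivatives of $R_x(w)$ at $x=x_1$ are real parts of holomorphic functions of $w$ vanishing at $w_1$. Where these functions vanish, $R=R_{x_1}$. This proves the claim.

\step{Step 6: conclusion} Suppose $r=\codim Y'\ge\gamma-\rho+2$. Embed a neighbourhood of $y$ in an affine space, with $y$ at the origin. Take an irreducible $r$-dimensional germ $B\subset Y$, with $B\cap Y'=\{y\}$ and $\Phi|_B\not\equiv0$, and represent it in a small closed ball. By Step 4, $R$ is bounded on $\partial B$. By Step 3 we can choose $w_0\in B$ with $\Phi(w_0)\ne0$ and $R(w_0)>\sup_{\partial B}R+2$.

Let $B_1$ be a hyperplane section of $B$ through $w_0$ which misses $y$. Then $R$ is bounded on $B_1$. So for small $\epsilon>0$ the function
$$
R(w)+|w|^2+\epsilon\log|\Phi(w)|
$$
attains its maximum on $B_1$ at an interior point $w_1$ with $\Phi(w_1)\ne0$. By Step 5 it is strictly plurisubharmonic on an analytic subset of $B_1$ through $w_1$, of dimension at least $r-1-(\gamma-\rho)\ge1$. This is impossible. Hence $r\le\gamma-\rho+1$, and (4) completes the proof. \eop

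We shall apply the theorem to one component $K$ of the general member of a family $Y$. By (1), the other components cannot contribute more to $\sigma(Y')$ than to $\sigma(Y)$. So
$$
\sigma(Y')\le\sigma(Y)+\nu-\beta. \eqno(5)
$$
If a large curve occurs on $Y'$ in the limits of two different components, it is counted only once in $\sigma(Y')$. Then the right side of (5) can be lowered by $10m\lambda$.

\sect{\S4. Existence of pure divisors}

We say that $U$ {\it splits in dimension $d$} if there is a chain $U=U_0,\dots,U_l$, each a child of the preceding one, such that $U_l$ has a pure divisor of dimension at least $d$.

To degenerate one component while keeping the others general we use the following remark.

\medskip\noindent
(6)\quad {\it Let $A\to J$ and $B\to J$ be dominant morphisms of irreducible varieties, and let $B^\circ\subset B$ be dense and open. Over a dense open subset of $J$, every component of $A\times_JB^\circ$ surjects onto $A$.}

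\medskip\noindent
Indeed, after shrinking, $B^\circ\to J$ is a smooth surjection with irreducible fibres followed by a finite \'etale cover.

\stat{Lemma 4.1}{Let $\Delta\subset U$ be a loop divisor, with a simple node between large components $K_1$ and $K_2$. If the Severi component $U_1$ of $K_1$ splits in dimension $d$, then $U$ splits in dimension $d+\dim U-\dim U_1$.}

\pf Over a nodal divisor of $U_1$ whose general member is large, there is a divisor of $\Delta$ on which $K_1$ acquires a simple node. It lies in a nodal divisor of $U$, and it is a loop divisor of the corresponding child. So we may assume that $U_1$ itself has a pure divisor $\Delta_1$, and we must find one in $U$.

The loop meets $K_1$ at the simple node $x$ and at a second point $x'$. If $K_1$ is linked to $K_2$ at $x'$, then $\Delta$ is pure. Otherwise fix all components other than $K_1$ and $K_2$ in general position. All joints of $K_1$ except $x$ lie on these fixed curves. Let $K_1$ tend to a general member of $\Delta_1$, which is transversal to the fixed curves by Lemma 1.1(c). By (6), with $J=S$, we can at the same time let $x$ tend to a general point of the component which receives $x'$, while $K_2$ stays general.

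If $\Delta_1$ is a cycle, any two of its nodes now separate the stable limit. By (3) they all persist along one divisor of $U$, which is pure by Proposition 2.3. If $\Delta_1$ has a contact, apply Proposition 2.1 to it. Every vanishing cycle in this piece is separating, so by (3) the resulting divisor has no simple node there. It therefore has a contact, and is pure. \eop

Put
$$
c=\lceil5\sqrt m\,\rceil,\qquad c_1=c+\lceil4m/\lambda\rceil,\qquad e=c_1+2c,
$$
and assume $e\le m$. Smooth curves of degree at least $c$ are large.

\stat{Lemma 4.2}{Let $T\to Y\to U$ be families, and let $K$ be a component of the general member of $Y$. Assume that every joint containing a branch of $K$ has all its branches on large components. Assume also that along $T$ the curve $K$ specializes to a multiple of a general member of $|2cL|$. If the image of $T$ in $U$ has dimension $t$, then $U$ splits in dimension $t-c^2\lambda$.}

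\pf We use induction on the degree and the genus of $U$. Suppose first that the general member of $Y$ has a component other than $K$. Then $K$ has a joint, and we apply Proposition 2.4. A pure divisor contains the image of $T$, and we are done. For a nodal divisor we pass to the child. For a loop divisor we pass to $U_1$, which lowers $t$ by at most $\dim U-\dim U_1$, and use Lemma 4.1. In the last two cases the hypotheses persist, because no new branches become linked.

Suppose now that the general member of $Y$ is $kK$. Then $t=\dim|2cL|$, and $T$ has a subfamily of dimension at least $t-c^2\lambda$ with general member $k(H'+H'')$, where $H',H''\in|cL|$ are general. Apply Proposition 2.4 to this subfamily, passing to children as long as the divisor is nodal. We end with a pure divisor or a loop divisor. In the latter case all its components are large, so it is pure too. \eop

\stat{Proposition 4.3}{Let $T\subset U\times|eL|$ be a closed irreducible subvariety which dominates $|eL|$ and consists of pairs $(w,H)$ with $H\subset D_w$. Then $U$ splits in dimension $\dim T-\dim|eL|$.}

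\pf We use induction on the degree of $U$.

\step{Step 1: isolating $H$} Consider a family $Y$, finite over $U$, through which $T\to U$ factors, and a component $K$ of its general member whose limit along $T$ contains $H$. In particular $K$ is large. Let $N$ be the number of points of $S$ at which a branch of $K$ belongs to a joint. We maintain the inequality
$$
\sigma(Y)+N\le2(m-\deg K), \eqno(7)
$$
starting from $Y=U$, for which the left side is zero.

Suppose that the general point of $T$ is broken for the family $K$ over $Y$. Choose a component $Y'$ of the closure of the broken locus which contains the image of $T$. Choose a component $K'$ of the limit of $K$ on $Y'$ whose limit along $T$ contains $H$. The curve $K'$ does not occur in the limit of any other component, since otherwise $\sigma(Y')\le3m-10m\lambda<0$. So Lemma 1.2(b) gives $N'\le N+\beta$, and by (5)
$$
\sigma(Y')+N'\le\sigma(Y)+N+\nu .
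$$
If $\nu\ge2$, then $\nu\le2(\nu-1)\le2(\deg K-\deg K')$, and (7) holds for $(Y',K')$.

If $\nu=1$, then (5) gives $\sigma(Y')\le\sigma(Y)$. So (7) holds unless $K'$ has a joint at a point which is not a limit of one of the $N$ old points. Such a joint consists of branches of $K'$, and we apply Proposition 2.4 to it. A pure divisor proves the proposition. So does a loop divisor, by Lemma 4.1 and the inductive hypothesis for the image of $T$ in $U_1\times|eL|$. For a nodal divisor we replace $U$ by the child. This leaves $\sigma(Y')$ unchanged and links no new branches. It lowers the genus of $U$, so after finitely many repetitions no such joint remains, and (7) holds.

Each step lowers $\dim Y$. We may therefore assume that the general point of $T$ is not broken for $K$. Then $K$ specializes along $T$ to a multiple of $H$, and all its joints lie over points $q_1,\dots,q_N$ with $N\le2m$. We denote this component by $K_0$.

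\step{Step 2: breaking $H$ away from the joints} Replace $Y$ by the graph of $(q_1,\dots,q_N)$, and $T$ by a family mapping onto it and to this graph. Then $Y$ is finite over $U\times S^N$. A general fibre of $T\to S^N$ has a component $T_0$ whose image in $|eL|$ has codimension at most $4m$. On $T_0$ the $q_j$ are fixed points.

Let $H_2\in|2cL|$ be general, so that it misses these points. The image of $T_0$ meets the linear space $H_2+|c_1L|$ in a subset of codimension at most $4m$. The non-integral curves of $|c_1L|$ have codimension $(c_1-1)\lambda-1>4m$. So this subset contains a curve $H_1+H_2$ with $H_1\ne H_2$ integral, of genus at least $c_1^2\lambda/2-4m$. Such an $H_1$ is large.

The curves of $|c_1L|+|2cL|$ have codimension less than $2cc_1\lambda$ in $|eL|$. We thus obtain a subfamily $T_1$ of $T_0$ on which $H=H_1+H_2$ as above, with $H_2$ general. Its image in $U$ has dimension at least
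$$
t=\dim T-4m-2cc_1\lambda ,
$$
where $\dim T$ refers to the original family.

\step{Step 3: isolating $H_2$} Starting from $K=K_0$, repeat the passage from $(Y,K)$ to $(Y',K')$, now with $T_1$ and $H_2$ in place of $T$ and $H$. This time we do not change $U$ and we do not count joints. By (5) we always have $\sigma(Y)\le2(m-\deg K)$. Since $Y$ is finite over $U\times S^N$, we also have $\sigma(Y)\ge-4m$. As $3m-10m\lambda<-4m$, a large curve never occurs in the limits of two different components.

All components of the successive limits of $K_0$ are large, because they specialize into $H_1\cup H_2$. So they remain distinct from the other components. By Lemma 1.2(b) they are linked to those only over the $q_j$. The process ends when $K$ specializes along $T_1$ to a multiple of $H_2$. This $K$ misses the $q_j$, since $H_2$ does. Hence all its joints lie on large components.

By Lemma 4.2, $U$ splits in dimension $t-c^2\lambda$. Finally
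$$
4m+(2cc_1+c^2)\lambda\le e^2\lambda/2<\dim|eL| ,
$$
which completes the proof. \eop

\sect{\S5. Irreducibility}

Put $F(m)=5m^2+20\,m^{3/2}\lambda$, and let $V$ be a Severi component of degree $m$ and genus $g\ge F(m)$. Since $g\le m^2\lambda/2+1$, we have $\lambda>10$ and $m>1600$. Hence $e\le16\sqrt m+4m/\lambda<m$, and
$$
g-em\lambda\ge d:=m^2+4m^{3/2}\lambda .
$$
For any $H\in|eL|$, the curves containing $H$ form a linear subspace of $|mL|$ of codimension at most $em\lambda$. Intersecting these subspaces with $V$ and applying Proposition 4.3, we see that {\it $V$ splits in dimension $d$.}

By a {\it general union} we mean a curve $K_1+\dots+K_r$, $r\ge2$, where $(K_1,\dots,K_r)$ is general in a product of Severi components, and each $K_i$ is large or is a general member of $|L|$. It is nodal by Lemma 1.1. If a Severi component contains a general union $D$, it contains a germ $W(D,\Sigma)$ of its own dimension, and is determined by this germ.

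\stat{Proposition 5.1}{$V$ has a pure divisor, or it contains a general union $K_1+K_2$ of large curves with $g(K_1)+g(K_2)\ge d$.}

\pf We first show that $V$ has a pure divisor or contains a general union of large curves with total genus at least $d$. The last member of a splitting chain has a pure divisor. If this is a cycle, its general member is such a union, and belongs to $V$. So it suffices to go up one step in the chain, from a child $U'$ having a divisor with a contact to its parent $U$.

Let $D$ be the general member of this divisor. Exactly one node of the general curve of $U'$ tends to the contact point. If $U$ is obtained by smoothing that node, all nodes of the general curve of $U$ tend to nodes of $D$. Then $U$ is locally a germ $W(D,\Sigma)$, and contains the nearby general unions. Otherwise $D$ has, for $U$, the contact and one simple node. Apply Proposition 2.1 to the contact. Either the resulting divisor has a contact, or it has a simple node arising from the contact. In the second case the vanishing cycle of this node is homologous to that of the first node, there being only one loop. By the period relation behind (3) both nodes persist, so the divisor is a cycle. In either case it is pure.

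Suppose then that $V$ contains $W(D,\Sigma)$, with $D$ a general union of $r\ge3$ large curves. After smoothing the nodes of the $K_i$ which are not in $\Sigma$, we may assume that there are none. The dual graph of $C_\Sigma$ has no separating edge. If it is a cycle, $D$ moves in a pure divisor of $V$. If not, it contains a cycle which misses a vertex. Deform the corresponding subcurve to an integral curve, keeping its nodes in $\Sigma$. This lowers $r$ and does not lower the total genus. \eop

The next lemma is where we exclude components coming from rational maps onto $S$, which Dedieu [De] identified as an obstruction to irreducibility.

\stat{Lemma 5.2}{Let $K_1+K_2$ be a general union of large curves with $g(K_1)\ge d/2$. Then the monodromy group of $K_1\cap K_2$ is the full symmetric group.}

\pf Put $h=g(K_1)$. Consider an irreducible family of deformations of $K_1$ whose general tangent space is $H^0(\omega_C(-B))$, with $B$ effective of degree at most $1$. We claim that the map from the total space of the normalizations to $S$ has irreducible general fibre.

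If not, the curves lift to a covering family of curves $C'$ on a smooth projective surface $S'$, with a generically finite morphism $\varphi:S'\to S$ of degree at least $2$. The forms (2) vanish on the divisor $K_{S'}$ of $\varphi^*\omega$, and $\omega_C(-B)$ has no base points. So $K_{S'}C'\le1$ and $C'^2\ge2h-3$. Since $S$ is simply connected, $K_{S'}$ has a component not contracted by $\varphi$. Now $K_{S'}$ is the sum of the pullback of the canonical divisor of the minimal model and the total transforms of the exceptional curves. One of these effective summands, say $E$, therefore satisfies
$$
E^2\ge-1,\qquad E\,C'\le1,\qquad E\cdot\varphi^*L\ge\lambda .
$$
As $2h-3>(m+1)(m+3)$, the class $C'-(m+1)E$ has positive square and positive product with $C'$. By the index theorem its product with $\varphi^*L$ is nonnegative. This gives $m\lambda\ge(m+1)\lambda$, which proves the claim.

Apply the claim first to the Severi component of $K_1$, and then to its members through a general point. It follows that the members through two general points form an irreducible family. Every component of the variety of $(K_1,K_2,x,x')$, with $x\ne x'$ in $K_1\cap K_2$, dominates $S\times S$, by the count in Lemma 1.1. So this variety is irreducible, and the monodromy is doubly transitive. General curves $K_1,K_2$ with a common general point and tangent have one simple tangency and are otherwise transversal. Such a pair gives a transposition. \eop

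If $K_2$ is a general member of $|L|$, the same conclusion holds for any integral $K_1$ by the uniform position theorem [ACGH].

A germ $W(K_1+K_2,\Sigma)$ at a general union is said to have {\it type $j$} if $\Sigma$ consists of all nodes except $j$ points of $K_1\cap K_2$. If it lies in $V$ and has dimension $g$, then $j\ge2$ and $g=g(K_1)+g(K_2)+j-1$.

\stat{Lemma 5.3}{Suppose that $V$ has a germ of type $j\ge3$ at $K_1+K_2$, that the monodromy of $K_1\cap K_2$ is the full symmetric group, and that $K_1$ is singular. Then $V$ has a germ of type $j-1$ at $K_1'+K_2$, where $K_1'$ is obtained by smoothing a node of $K_1$.}

\pf Move $K_2$ through a node $q$ of $K_1$. The union has an ordinary triple point at $q$ and is otherwise nodal. By the assumption on monodromy we may suppose that the two points of $K_1\cap K_2$ tending to $q$ are not in $\Sigma$. Let $\Sigma_0$ be the part of $\Sigma$ away from $q$. The germ $W=W(K_1+K_2,\Sigma_0)$ is smooth of dimension $g+1$.

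We check that $W$ maps submersively to the versal deformation space of the triple point, whose tangent space is ${\mathcal O}_q/J$ with $\mathfrak m^3\subset J\subset\mathfrak m^2$. Since $j\ge3$, the curve $C_{\Sigma_0}$ stays connected when $q$ is normalized. So $H^0(\omega_{C_{\Sigma_0}})$ surjects onto ${\mathcal O}_q/\mathfrak m^2$. Holomorphic forms on the normalizations of $K_1$ and $K_2$ take arbitrary values at the three points over $q$, and so account for $\mathfrak m^2/\mathfrak m^3$.

The discriminant of a versal deformation is irreducible, being the image of the smooth critical locus. Its preimage in $W$ is therefore an irreducible germ of dimension $g$, and it must be our germ of $V$. It contains the curves $K_1'+K_2$, together with their deformations which keep $\Sigma_0$ and one of the two points of $K_1'\cap K_2$ near $q$. These form a germ of type $j-1$. \eop

We can now prove the result announced in the introduction.

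\stat{Theorem 5.4}{Let $S$ be a complex K3 surface with $\Pic(S)=\Z L$, $L$ ample, and let
$$
5m^2+20\,m^{3/2}L^2\ \le\ g\ \le\ p_a=\tfrac12m^2L^2+1 .
$$
Then the integral curves of geometric genus $g$ in $|mL|$ form a nonempty irreducible variety of dimension $g$, whose general member is nodal. In particular $V_{mL,\,p_a-g}$ is nonempty and irreducible.}

\pf Nodality follows from Lemma 1.1. We prove by induction on $m$ that there is exactly one Severi component $V$, and that it contains a general union $K+H$ with $K$ large and $H\in|L|$. For small $m$ the range of $g$ is empty. Let $V$ be any component.

\step{Step 1: $V$ contains such a union} By Proposition 5.1 and Lemmas 5.2 and 5.3, either $V$ has a pure divisor, or it has a germ of type $j\ge3$ at a union $K_1+K_2$ of smooth large curves. Here we use that a germ of type $2$ gives a pure divisor.

In the second case specialize $K_1$, within its linear system, to a general $K'+H$ with $H\in|L|$. By Lemma 5.2 we may choose $\Sigma$ to miss two points of $K'\cap K_2$. Deforming $K'+K_2$ to an integral curve, while keeping its nodes in $\Sigma$, gives the required union.

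Now let $V$ have a pure divisor, with components $K_i$ of degrees $a_i$. Since
$$
\sum g(K_i)\ge g-1\ge F(m)-1\ge\sum F(a_i),
$$
we may assume $g(K_1)\ge F(a_1)$. By induction $K_1$ specializes to a general union $K'+H$ with $H\in|L|$. The curve $K_1$ is attached to the others at two simple nodes, at a triple point, or at a tacnode. Apply (6) with $J=S\times S$, $S$ or $\Pe(T_S)$ respectively. We can then let the attaching points tend to general points of $K'$, while the other $K_i$ stay general. This gives a point of $V$ at which $H$ is linked only to $K'$, and only by simple nodes.

Consider a divisor along which one of these nodes persists. If it is nodal, pass to the child and repeat. Eventually the two branches lie on different components. One of these is a deformation of $H$ alone, since $H$ is linked only to $K'$. All the remaining simple nodes between $H$ and $K'$ then persist, and they form the loop. By Lemma 2.2 and Proposition 2.3 the general member of this divisor is a general union $K+H$. Here $K$ is large, since its limit contains $K_2$.

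\step{Step 2: uniqueness} After smoothing the nodes of $K$ which are not in $\Sigma$, we have a germ of some type $j$ at $K+H$. Apply Lemma 5.3 until $j=2$ or $K$ is smooth. Then
$$
g(K)=\min\{g-p-1,\ \dim|(m-1)L|\},\qquad j=g-p-g(K)+1. \eqno(8)
$$
These numbers do not depend on $V$. There is only one Severi component of degree $m-1$ and genus $g(K)$. This is clear if $K$ is smooth, and otherwise it follows by induction, because $g-p-1\ge F(m-1)$. By the uniform position theorem, the triples formed by $K$, $H$ and $j$ points of $K\cap H$ form an irreducible variety. Such a triple determines the germ, and hence $V$.

\step{Step 3: existence} Define $g(K)$ and $j$ by (8). A nodal curve $K$ of this genus exists, being smooth or given by induction, and $2\le j\le K\cdot H$. The general member of a germ of type $j$ at $K+H$ is integral of genus $g$. \eop

\stat{Corollary 5.5}{Let $\varepsilon>5/(p-1)$. For all sufficiently large $m$, the universal Severi variety of nodal curves of genus $g$ in $|mL|$, over a dense open subset of the moduli space of primitively polarized K3 surfaces of genus $p$, is irreducible for every $g$ with $\varepsilon p_a\le g\le p_a$.}

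\pf We have $F(m)/p_a\le5/(p-1)+40/\sqrt m$. Over a suitable open subset every component dominates the base, and a very general K3 surface has Picard rank one. \eop

\noindent{\bf Remark.} The term in $m^2$ enters twice. In Proposition 4.3 it ensures that fixing $2m$ points does not force $H_1$ to be reducible. In Lemma 5.2 it excludes rational maps onto $S$ numerically. By [De], irreducibility for arbitrarily small $\varepsilon$ would imply that a general K3 surface has no rational self-map of degree greater than one, so it needs an input which we have not used. Our argument does not decide irreducibility for $g<F(m)$.

\sect{References}
\begin{itemize}
\item[{[AC]}] E. Arbarello, M. Cornalba: Footnotes to a paper of Beniamino Segre, Math. Ann. 256 (1981), 341--362.
\item[{[ACGH]}] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris: Geometry of Algebraic Curves I, Springer, 1985.
\item[{[BL]}] A. Bruno, M. Lelli-Chiesa: Irreducibility of Severi varieties on K3 surfaces, arXiv:2112.09398.
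\item[{[CH]}] L. Caporaso, J. Harris: Counting plane curves of any genus, Invent. Math. 131 (1998), 345--392.
\item[{[Ch]}] X. Chen: Rational curves on K3 surfaces, J. Algebraic Geom. 8 (1999), 245--278.
\item[{[CD]}] C. Ciliberto, Th. Dedieu: On the irreducibility of Severi varieties on K3 surfaces, arXiv:1809.03914.
\item[{[De]}] Th. Dedieu: Severi varieties and self rational maps of K3 surfaces, arXiv:0704.3163.
\item[{[DS]}] Th. Dedieu, E. Sernesi: Equigeneric and equisingular families of curves on surfaces, arXiv:1410.4221.
\item[{[Di]}] S. Diaz: A bound on the dimensions of complete subvarieties of ${\mathcal M}_g$, Duke Math. J. 51 (1984), 405--408.
\item[{[GK]}] S. Grushevsky, I. Krichever: The universal Whitham hierarchy and the geometry of the moduli space of pointed Riemann surfaces, arXiv:0810.2139.
\item[{[H]}] J. Harris: On the Severi problem, Invent. Math. 84 (1986), 445--461.
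\item[{[Kei]}] Th. Keilen: Irreducibility of equisingular families of curves, arXiv:math/0108089.
\item[{[Kem]}] M. Kemeny: The universal Severi variety of rational curves on K3 surfaces, arXiv:1110.4266.
\item[{[LS]}] H. Lange, E. Sernesi: Severi varieties and branch curves of abelian surfaces of type $(1,3)$, arXiv:math/0104223.
\item[{[Z]}] A. Zahariuc: The Severi problem for abelian surfaces in the primitive case, arXiv:1811.01281.
\end{itemize}
\end{document}
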